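\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=2.3cm,vmargin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathsf T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\bq}{\mathbf q}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Spectral measure of SK configurations]{The spectral measure of Gibbs samples and ground states of the Sherrington--Kirkpatrick model}
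\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the early 1980s Sompolinsky, Dasgupta--Sompolinsky and M\'ezard--Parisi made predictions for how an equilibrium configuration of the Ising Sherrington--Kirkpatrick model decomposes in the eigenbasis of the coupling matrix. We determine this decomposition for every external field and every temperature, including zero. The limit is an explicit and invertible transform of the Parisi measure, so the Parisi measure can be read off from one configuration. In the zero field spin glass phase there is no condensation, and the weight of the $i$-th eigenvector scales as $(N/i)^{5/6}$. At positive temperature we prove this law for individual eigenvectors on mesoscopic scales, and show that the top eigenvector has weight $O(N^{5/6})$.
\end{abstract}

\maketitle

\section{Introduction}

The Hamiltonian of the Sherrington--Kirkpatrick (SK) model \cite{SK} is a quadratic form, so it is natural to expand a configuration in the eigenvectors of this form. In physics the coefficients are called staggered magnetizations. For spherical spins the expansion solves the model, and at low temperature a positive fraction of the norm condenses at the top of the spectrum \cite{KTJ}. For Ising spins the top eigenvector was the starting point of the analysis of \cite{TAP} near the critical temperature. Sompolinsky \cite{Som} argued that there is nevertheless no condensation, and the profile of the coefficients was then computed by non-rigorous methods in \cite{DS,MP84}.

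In this paper we identify the profile for Ising spins. It is shared by all but an exponentially small part of the Gibbs measure, and at zero temperature by all configurations of nearly maximal energy.

To state the results, let $W$ be an $N\times N$ GOE matrix: it is symmetric, and its entries on and above the diagonal are independent centered Gaussians with $\E W_{ab}^2=(1+\delta_{ab})/N$. Let $\lambda_1\ge\dots\ge\lambda_N$ be its eigenvalues and $u_1,\dots,u_N$ the orthonormal eigenvectors. For $h\in\R$ let
\[
H_N(\sigma)=\tfrac12\sigma^\T W\sigma+h\sum_{a=1}^N\sigma_a,\qquad \sigma\in\{-1,1\}^N .
\]
We write $\langle\cdot\rangle$ for the Gibbs measure, proportional to $\e^{\beta H_N}$. For $\beta=\infty$ it is the uniform measure on the maximizers of $H_N$. Our object of study is the spectral measure of $\sigma$, which is the probability measure
\[
\nu_\sigma=\frac1N\sum_{i=1}^N(u_i\cdot\sigma)^2\delta_{\lambda_i},\qquad\text{so that}\qquad \nu_\sigma(f)=\frac1N\sigma^\T f(W)\sigma .
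\]

Its limit involves the Parisi order parameter. For $\beta\in(0,\infty]$ and a nondecreasing, right-continuous, integrable $\gamma:[0,1)\to[0,\infty)$ with $\gamma\le\beta$, let $\Phi_\gamma$ solve
\[
\partial_q\Phi+\tfrac12\big(\Phi_{xx}+\gamma(q)\Phi_x^2\big)=0,\qquad \Phi(1,x)=\beta^{-1}\log(2\cosh\beta x),
\]
where $\Phi(1,x)=|x|$ if $\beta=\infty$. The Parisi functional is
$\cP_\beta(\gamma)=\Phi_\gamma(0,h)-\frac12\int_0^1q\gamma(q)\,dq$.
It has a unique minimizer $\gamma_*$ \cite{ACu,CHL}. For finite $\beta$ this is $\beta$ times the distribution function of the Parisi measure. Let
\[
P=\cP_\beta(\gamma_*),\qquad \Phi=\Phi_{\gamma_*},\qquad \chi(q)=\int_q^1\gamma_*(t)\,dt .
\]
Finally, with $\mu_{\rm sc}$ the semicircle law on $[-2,2]$, define probability measures
\[
\mu_\theta(d\lambda)=\frac{1-\theta^2}{(1-\theta\lambda+\theta^2)^2}\,\mu_{\rm sc}(d\lambda)\quad(0\le\theta<1),\qquad \mu_1=\delta_2 .
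\]
The main theorem says that $\nu_\sigma$ converges to a mixture of these.

\begin{theorem}[Limiting spectral measure]\label{thm:main}
Let $h\in\R$ and $\beta\in(0,\infty]$. Then $\chi\le1$. Let
\begin{equation}\label{eq:nu}
\nu=\int_0^1\mu_{\chi(q)}\,dq .
\end{equation}
For every continuous $f:\R\to\R$ and $\eta>0$ there is a $c>0$ such that for large $N$ the following holds with probability at least $1-\e^{-cN}$.
\begin{enumerate}
\item[(a)] If $\beta<\infty$, the set $\{\sigma:|\nu_\sigma(f)-\nu(f)|>\eta\}$ has Gibbs measure at most $\e^{-cN}$.
\item[(b)] If $\beta=\infty$, every $\sigma$ with $H_N(\sigma)\ge\max H_N-cN$ satisfies $|\nu_\sigma(f)-\nu(f)|\le\eta$.
\end{enumerate}
\end{theorem}

The map $\gamma_*\mapsto\nu$ is inverted by the Chebyshev polynomials, defined by $U_{-1}=0$, $U_0=1$ and $U_{k+1}=\lambda U_k-U_{k-1}$.

\begin{corollary}[The Parisi measure from one configuration]\label{cor:inv}
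For all $h$, $\beta\in(0,\infty]$ and $k\ge1$, in probability under $\E\langle\cdot\rangle$,
\begin{equation}\label{eq:ck}
\frac1N\sigma^\T U_k(W)\sigma\longrightarrow c_k:=(k+1)\int_0^1\chi(q)^k\,dq .
\end{equation}
These limits determine $\gamma_*$.
\end{corollary}

In the zero field spin glass phase $\nu$ has no atom, but its density is singular at the upper edge.

\begin{theorem}[Edge singularity]\label{thm:edge}
Let $h=0$ and $1<\beta\le\infty$. Then $\kappa:=-\partial_x^4\Phi(0,0)>0$, and $\nu$ has a density $w$ with respect to $\mu_{\rm sc}$ which satisfies
\[
w(2-\ve)\sim\frac{\pi}{2\sqrt2\,\kappa}\,\ve^{-5/4}\qquad\text{as }\ve\downarrow0 .
\]
For $\delta\in(0,1)$ the quantity $\frac1N\sum_{i\le\delta N}(u_i\cdot\sigma)^2$ converges in probability to a constant $m(\delta)$, and
$m(\delta)\sim\frac{\sqrt2}{\kappa}\big(\frac{3\pi\delta}2\big)^{1/6}$ as $\delta\downarrow0$.
\end{theorem}

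At positive temperature the argument is quantitative, and it reaches single eigenvectors. Let
\[
\delta_N=\Big|P-\frac1{\beta N}\E\log\sum_\sigma \e^{\beta H_N(\sigma)}\Big|+\frac1N ,
\]
which tends to zero by the Parisi formula.

\begin{theorem}[Individual eigenvectors]\label{thm:ind}
Let $h=0$, $1<\beta<\infty$ and $a_i=\E\langle(u_i\cdot\sigma)^2\rangle$.
\begin{enumerate}
\item[(a)] We have $a_1\ge\dots\ge a_N$. If $i=i_N$ satisfies $\delta_N^{1/30}\le i/N\to0$, then
\[
a_i\sim\frac{\pi}{2\sqrt2\,\kappa}\Big(\frac{2N}{3\pi i}\Big)^{5/6}.
\]
\item[(b)] For each fixed $i$, the variables $N^{-5/6}(u_i\cdot\sigma)^2$ are tight under $\E\langle\cdot\rangle$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $h=0$ and $\beta\le1$ one has $\gamma_*\equiv\beta$, and \eqref{eq:nu} reduces to $\nu(d\lambda)=(1-\beta\lambda+\beta^2)^{-1}\mu_{\rm sc}(d\lambda)$. The case $k=1$ of \eqref{eq:ck} is the known formula for the internal energy. The case $k=2$ gives the second moment of the local fields: $|W\sigma|^2/N\to1+3\int_0^1\chi^2$.
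\end{remark}

\subsection{Discussion}
The absence of condensation was predicted in \cite{Som}, and the exponent $5/6$ goes back to Dasgupta and Sompolinsky \cite{DS}. M\'ezard and Parisi \cite{MP84} used replicas to compute the thermal average of $(u_i\cdot\sigma)^2$ and to argue that it is self-averaging. Theorem~\ref{thm:main} confirms the self-averaging, after a local average over $i$, in an exponentially strong form. Corollary~\ref{cor:inv} involves neither replicas nor a perturbation of the Hamiltonian. For $\beta=\infty$ it exhibits the zero temperature order parameter of \cite{AC17} as a statistic of the ground state of the pure SK model.

The closest rigorous work concerns the free energy of orthogonally invariant spin glasses, since $\nu_\sigma$ is the derivative of the free energy with respect to the spectrum. This free energy was computed at high temperature in \cite{BS,FW,FMWW}, and recently at all temperatures in \cite{OAinv}. The last paper treats finitely many distinct eigenvalues first. There it uses Ghirlanda--Guerra perturbations, ultrametricity and Haar rotation identities to express spectrally projected overlaps through the total overlap. We expect that Theorem~\ref{thm:main}(a) could also be obtained by differentiating its variational formula. That formula comes without a rate, so it does not give Theorem~\ref{thm:ind}. Our proof does not use it, and does not use ultrametricity or the Ghirlanda--Guerra identities.

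Theorem~\ref{thm:edge} relies on the recent proofs of full replica symmetry breaking by Lopatto \cite{Lop} and H.-B.~Chen \cite{Chen} (see also \cite{OAsupp}). Theorem~\ref{thm:ind}(b) relies on the variance asymptotics of \cite{OAvar}. Rates in the Parisi formula are studied in \cite{AL}. Any bound $\delta_N\le N^{-\omega}$ makes Theorem~\ref{thm:ind}(a) valid for $N^{1-\omega/30}\le i=o(N)$, and then $a_1\ge cN^{\omega/36}$. We have not optimized these exponents. We do not prove a lower bound of order $N^{5/6}$ for the top eigenvector.

\subsection{Outline of proof}
We replace $W$ by $W+\ve U_k(W)$ and prove an upper bound on the free energy which is sharp to first order in $\ve$, for both signs of $\ve$. Together with the Parisi formula this determines $\nu_\sigma(U_k)$.

The perturbed Hamiltonian is not Gaussian. We write $W=\rho V+\sqrt{1-\rho^2}\,V'$ with $V,V'$ independent, and use Jensen's inequality to replace the perturbation by a multiple of $U_k(V)$. Guerra's interpolation \cite{Gue} then applies to $V'$ without error. While it runs, we gradually switch off the perturbation. This costs $\ve$ times the mean of $\sigma^\T U_k(V)\sigma/N$ in the interpolating system, so we must compute that mean.

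Guerra's interpolation produces a negative remainder $-\cD/4$, where $\cD$ is the mean square distance of the overlaps from their prescribed values. Integration by parts shows that raising the Chebyshev degree by one amounts to multiplying by the overlap in Parisi's algebra of hierarchical matrices. At positive temperature the error is of order $\sqrt{\cD}+|\ve|$. Since $|\ve|\sqrt\cD-c\cD\le C\ve^2$, the remainder pays for the error.

At zero temperature there is an additional error, coming from the susceptibility carried by overlaps close to one. We bound it in Lemma~\ref{lem:top}, using that the spins take the values $\pm1$.

Section~\ref{sec:upper} proves the upper bound, and Section~\ref{sec:limit} deduces Theorem~\ref{thm:main}. Section~\ref{sec:edge} treats the edge.

\section{Preliminaries}

Constants $c,C$ may depend on $\beta$ and $h$, and constants $C_k$ also on $k$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. For a symmetric matrix $M$ let
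\[
F_N(M)=\frac1{\beta N}\log\sum_\sigma\exp\beta\Big(\tfrac12\sigma^\T M\sigma+h\sum_a\sigma_a\Big),
\]
which for $\beta=\infty$ means $1/N$ times the maximum of the bracket. The function $F_N$ is convex, and $|F_N(M)-F_N(M')|\le\frac12\|M-M'\|$. The Parisi formula \cite{Tal,AC17} states that
\begin{equation}\label{eq:parisi}
\E F_N(W)\to P .
\end{equation}
We also use the standard bound \cite{Gue,AC17}
\begin{equation}\label{eq:lip}
\sup_x|\Phi_\gamma(q,x)-\Phi_{\gamma'}(q,x)|\le\tfrac12\int_q^1|\gamma-\gamma'| .
\end{equation}
The function $\Phi(q,\cdot)$ is even, convex and $1$-Lipschitz. With $B$ a Brownian motion, let
\[
dY_q=\gamma_*(q)\Phi_x(q,Y_q)\,dq+dB_q,\qquad Y_0=h,\qquad \Gamma(q)=\E\,\Phi_x(q,Y_q)^2 .
\]
The optimality conditions for $\gamma_*$ (see \cite[Theorem 5]{ACp} and \cite[Propositions 3 and 4]{CHL}) give
\begin{equation}\label{eq:opt}
\Gamma(q)=q\ \text{ on the support of }d\gamma_*,\qquad\text{and for $\beta=\infty$ also}\qquad \int_q^1(\Gamma(t)-t)\,dt\ge0\ \text{ for all }q .
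\end{equation}

\begin{lemma}\label{lem:unb}
If $\beta=\infty$ then $\gamma_*$ is unbounded.
\end{lemma}
\begin{proof}
Suppose that $\gamma_*\le K$. Let $t$ be close to $1$ and $\delta=\sqrt{1-t}$. By \eqref{eq:lip} we have $|\Phi(t,x)-\E|x+\delta Z||\le K\delta^2/2$, where $Z$ is a standard Gaussian. Convexity and evenness then give, for $|x|\le\delta$,
\[
|\Phi_x(t,x)|\le\frac{\Phi(t,2\delta)-\Phi(t,\delta)}\delta\le\E|2+Z|-\E|1+Z|+K\delta\le1-c .
\]
The drift of $Y$ is bounded, so Girsanov's theorem and H\"older's inequality yield
$c\delta\le\P(|h+B_t|\le\delta)\le C\,\P(|Y_t|\le\delta)^{2/3}$.
Hence $1-\Gamma(t)\ge c(1-t)^{3/4}$. So $\Gamma(t)<t$ near $1$, which contradicts \eqref{eq:opt}.
\end{proof}

The polynomials $U_k$ are orthonormal in $L^2(\mu_{\rm sc})$, and $\sum_k\theta^kU_k(\lambda)=(1-\theta\lambda+\theta^2)^{-1}$. Multiplying this identity by $\theta$ and differentiating in $\theta$ shows that
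\begin{equation}\label{eq:mom}
\mu_\theta(U_k)=(k+1)\theta^k ,
\end{equation}
and this also holds for $\theta=1$. Differentiating the generating function at a matrix argument gives
\begin{equation}\label{eq:DU}
DU_k(W)[E]=\sum_{i+j=k-1}U_i(W)EU_j(W).
\end{equation}
Gaussian integration by parts takes the form $\E[W_{ab}G(W)]=\frac1N\E\,DG(W)[E^{ab}]$, where $E^{ab}=e_ae_b^\T+e_be_a^\T$.

Define the classical locations by $\mu_{\rm sc}([\bar\lambda_i,2])=i/N$. By \cite{DSz} and \cite{EYY}, for $t\ge0$ and every fixed $D$,
\begin{equation}\label{eq:rig}
\P(\|W\|>2+t)\le2\e^{-Nt^2/4},\qquad \P\big(\max_i|\lambda_i-\bar\lambda_i|>N^{-1/2}\big)=O(N^{-D}).
\end{equation}
On $[-2-t,2+t]$ we have $|U_j|\le(j+1)\e^{j\sqrt t}$, and therefore $|U_j'|\le j^2(j+1)\e^{j\sqrt t}$ by Markov's inequality for polynomials. Let $\tau_j=\frac1N\Tr U_j(W)$. It follows from \eqref{eq:rig} that for $p\ge1$ and $1\le j\le N^{1/4}$
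\begin{equation}\label{eq:Ubd}
\big(\E\|U_j(W)\|^p\big)^{1/p}\le C(p)\,j,\qquad \big(\E|\tau_j|^p\big)^{1/p}\le C(p)\,j^3N^{-1/2}.
\end{equation}

The next lemma is a finite $N$ version of the fact that $U_k$ is an eigenfunction of the free Ornstein--Uhlenbeck semigroup (cf.\ \cite{Bia}).

\begin{lemma}\label{lem:OU}
Let $V,V'$ be independent GOE matrices, $\rho\in(0,1)$ and $W=\rho V+\sqrt{1-\rho^2}\,V'$. For $1\le k\le N^{1/4}$,
\[
\E\big\|\E[U_k(V)\mid W]-\rho^kU_k(W)\big\|\le Ck^6N^{-1/2}.
\]
\end{lemma}
\begin{proof}
Write $\rho=\e^{-t}$. Then $\E[U_k(V)\mid W]=\mathsf P_tU_k(W)$, where $\mathsf P_t$ is the Ornstein--Uhlenbeck semigroup. Its generator is $\mathcal LG=\E_ZD^2G[Z,Z]-DG[W]$, with $Z$ an independent GOE matrix. Take $G=(1-\theta W+\theta^2)^{-1}$, viewed as a formal power series in $\theta$. Since $\E_Z[ZGZ]=(\Tr G+G)/N$,
\[
\mathcal LG=2\theta^2G\,\frac{\Tr G+G}{N}\,G-\theta WG^2=-\theta\partial_\theta G+2\theta^2G\Big(\frac{\Tr G}N-1+\frac GN\Big)G .
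\]
Thus $\mathcal LU_k=-kU_k+\mathcal E$, where $\mathcal E=2\sum_{i+j+l=k-2}U_i(\tau_j-\delta_{j0}+U_j/N)U_l$. By \eqref{eq:Ubd} we have $\E\|\mathcal E\|\le Ck^7N^{-1/2}$. The claim follows from $\mathsf P_tU_k-\e^{-kt}U_k=\int_0^t\e^{-k(t-s)}\mathsf P_s\mathcal E\,ds$.
\end{proof}

\section{Upper bound for the perturbed free energy}\label{sec:upper}

This section is devoted to the following bound. Recall $c_k$ from \eqref{eq:ck}, and let $A=\max(1,\chi(0))$. We will see later that $A=1$.

\begin{proposition}[Perturbed free energy]\label{prop:upper}
\leavevmode
\begin{enumerate}
\item[(a)] If $\beta<\infty$, then for $|\ve|\le1$ and $1\le k\le N^{1/4}$
\[
\E F_N(W+\ve U_k(W))\le P+\tfrac\ve2c_k+Ck^{15}A^{2k}(\ve^2+N^{-1}).
\]
\item[(b)] If $\beta=\infty$, then for each fixed $k\ge1$, as $\ve\to0$,
\[
\limsup_{N\to\infty}\E F_N(W+\ve U_k(W))\le P+\tfrac\ve2c_k+o(|\ve|).
\]
\end{enumerate}
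\end{proposition}

Subsection~\ref{sub:int} sets up the interpolation. Subsection~\ref{sub:rec} derives a recursion for the Chebyshev moments of the interpolating system. We solve it at positive temperature in Subsection~\ref{sub:pos} and at zero temperature in Subsection~\ref{sub:zero}. Throughout, $|\ve|\le1$ and $1\le k\le N^{1/4}$.

\subsection{The interpolation}\label{sub:int}
We work at inverse temperature $b$, where $b=\beta$ if $\beta<\infty$ and $b=N$ otherwise. For an integer $r\ge1$ let
\begin{gather*}
q_l=l/r\quad(0\le l\le r),\qquad q_{r+1}=1,\\
\gamma_0=0,\qquad\gamma_l=\gamma_*(q_{l-1})\wedge b\quad(1\le l\le r),\qquad\gamma_{r+1}=b .
\end{gather*}
Put $p_l=\gamma_{l+1}-\gamma_l\ge0$ for $0\le l\le r$. Let $\gamma\le\gamma_*$ be the step function equal to $\gamma_l$ on $[q_{l-1},q_l)$, and let $\chi_\gamma(q)=\int_q^1\gamma$. For any sequence $f$ we write $\Delta_lf=f_l-f_{l-1}$.

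Let $V,V',W$ be as in Lemma~\ref{lem:OU} with $\rho=\e^{-1/k}$, and let $I=[\rho^2,(1+\rho^2)/2]$. Then
\begin{equation}\label{eq:I}
1-s\ge|I|\ge\frac1{4k}\qquad\text{for }s\in I .
\end{equation}
Let $\ve_s$ be the continuous function of $s\in[0,1]$ which equals $0$ to the left of $I$, is affine on $I$, and equals $\e\,\ve$ to the right of $I$. Set
\[
M_s=\sqrt s\,V\quad(s\le\rho^2),\qquad M_s=\rho V+\sqrt{s-\rho^2}\,V'+\ve_sU_k(V)\quad(s\ge\rho^2).
\]
Let $z_1,\dots,z_r$ be independent standard Gaussian vectors in $\R^N$, and $v_l=(1-s)\Delta_lq$. Define
\[
X_{r+1}=\tfrac12\sigma^\T M_s\sigma+h\sum_a\sigma_a+\sum_{l=1}^r\sqrt{v_l}\,z_l\cdot\sigma,\qquad X_r=\frac1b\log\sum_\sigma\e^{bX_{r+1}},
\]
and $X_{l-1}=\gamma_l^{-1}\log\E_{z_l}\e^{\gamma_lX_l}$ for $l=r,\dots,1$. When $\gamma_l=0$ this means $\E_{z_l}X_l$. Let $\varphi(s)=\E X_0/N$.

We write $\bE$ for expectation under the following law. The matrices $V,V'$ are independent GOE. Given them, $(z_1,\dots,z_r,\sigma)$ has density $\prod_{l=1}^{r+1}\e^{\gamma_l\Delta_lX}$ with respect to the product of the Gaussian measures and counting measure. Let $\cF_l$ be generated by $V,V',z_1,\dots,z_l$, and let $\cF_{r+1}$ include $\sigma$. The $l$-th factor of the density is the conditional density of the $l$-th variable given $\cF_{l-1}$. Set
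\[
x=\sigma/\sqrt N,\qquad m_l=\bE[x\mid\cF_l],\qquad S_l=\bE[xx^\T\mid\cF_l].
\]
We say that $x'$ \emph{branches from $x$ at level $l$} if it comes from a copy of the process that is conditionally independent given $\cF_l$. We then write $R_l=x\cdot x'$. Thus $R_{r+1}=1$, $\bE R_l=\bE|m_l|^2$ and $\bE R_l^2=\bE\|S_l\|_F^2$. Let
\[
\xi_l=\big(\bE(R_l-q_l)^2\big)^{1/2},\qquad \cD=\sum_{l=0}^rp_l\xi_l^2,\qquad L_J=\sum_{l>J}\gamma_l\,\bE|\Delta_lm|^2 .
\]
Orthogonality of martingale increments, summation by parts and $1-R^2\le2(1-R)$ give
\begin{equation}\label{eq:L}
L_J=\gamma_J\bE(1-R_J)+\sum_{l=J}^rp_l\bE(1-R_l),\qquad \sum_{l>J}\gamma_l\,\bE\|\Delta_lS\|_F^2\le2L_J .
\end{equation}

We need two differentiation rules, both immediate from the recursion for $X_l$. If $V$ or $V'$ is varied, then $\dot X_l=\bE[\dot X_{r+1}\mid\cF_l]$, so the logarithmic derivative of the density is $\sum_l\gamma_l\Delta_l\dot X$. In the variable $z_i$ the logarithmic gradient of the density is
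\begin{equation}\label{eq:zscore}
\sqrt{Nv_i}\,\Big(\gamma_im_i+\sum_{l>i}\gamma_l\Delta_lm\Big).
\end{equation}
All these derivatives grow at most polynomially, which justifies the integrations by parts below.

From now on $U_j$ stands for $U_j(V)$. The Chebyshev moments, their predicted values and the errors are
\[
y^j_l=\bE[m_l^\T U_jm_l],\qquad \psi^j_l=(j+1)\int_0^{q_l}\chi_\gamma(q)^j\,dq,\qquad d^j_l=y_l^j-\rho^j\psi^j_l\qquad(0\le l\le r+1).
\]

\begin{lemma}[Guerra's bound with a perturbation]\label{lem:guerra}
We have
\[
\E F_N(W+\ve U_k(W))\le\cP_b(\gamma)+\frac\ve2\psi^k_{r+1}+\sup_{s\in I}\Big(2|\ve|\,|d^k_{r+1}|-\frac{\cD}{16k}\Big)+Ck^6|\ve|N^{-1/2}.
\]
\end{lemma}
\begin{proof}
Since $\rho^k=\e^{-1}$, Lemma~\ref{lem:OU} and conditional Jensen's inequality give
\begin{align*}
\E F_N(W+\ve U_k(W))&\le\E F_N(W+\e\,\ve\,U_k(V))+Ck^6|\ve|N^{-1/2}\\
&\le\varphi(1)+Ck^6|\ve|N^{-1/2}.
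\end{align*}
By the Cole--Hopf transformation, $\varphi(0)=\Phi_\gamma(0,h)$, computed at inverse temperature $b$.

We now differentiate $\varphi$. The matrix whose coefficient is a square root depending on $s$ is $V$ for $s<\rho^2$ and $V'$ for $s>\rho^2$. In both cases it does not appear in the perturbation. Integrating by parts, it contributes
\[
\frac14\sum_{l=1}^{r+1}\gamma_l\bE\|\Delta_lS\|_F^2=\frac14\Big(b-\sum_{l=0}^rp_l\bE R_l^2\Big).
\]
By \eqref{eq:zscore} we have $\bE[z_i\cdot\sigma]/N=\sqrt{v_i}\,(b-\sum_{l=i}^rp_l\bE R_l)$. So the fields contribute $-\frac12(b-\sum_lp_lq_l\bE R_l)$. Since $\sum_lp_l(1-q_l^2)=2\int q\gamma$, we obtain for all but finitely many $s$
\[
\varphi'(s)=-\frac12\int_0^1q\gamma(q)\,dq-\frac{\cD}4+\frac12\,\frac{d\ve_s}{ds}\,y^k_{r+1}.
\]
Integrate over $s$, drop $-\cD/4$ outside $I$, and use $y^k_{r+1}=\e^{-1}\psi^k_{r+1}+d^k_{r+1}$ and \eqref{eq:I}.
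\end{proof}

\subsection{A recursion for the Chebyshev moments}\label{sub:rec}
For sequences $f,g$ indexed by $0,\dots,r+1$ and $l\le J\le r+1$ define
\[
(f*_Jg)_l=\sum_{1\le i\le l}\gamma_i\Delta_i(fg)+\sum_{l<i\le J}\gamma_i\big(g_l\Delta_if+f_l\Delta_ig\big),
\]
and write $*$ for $*_{r+1}$. The product $*$ is the product of Parisi's hierarchical matrices (cf.\ \cite{MP91}). Summation by parts gives
\begin{equation}\label{eq:prodbd}
|(f*_Jg)_l|\le C\max_i|f_i|\,\Big(\sum_{i<J}p_i|g_i|+\gamma_J(|g_l|+|g_J|)\Big).
\end{equation}
Let $\bq=(q_l)_l=\psi^0$.

\begin{lemma}\label{lem:alg}
The product $*$ is associative, and $\bq*\psi^j=\psi^{j+1}$ for all $j\ge0$.
\end{lemma}
\begin{proof}
Both claims are continuous in the $\gamma_i$, so we may assume that $\gamma_i>0$ for $i\ge1$. Let $\hat f_l=\sum_{i>l}\gamma_i\Delta_if$. Then $f$ is determined by $f_0$ and $\hat f$. A direct computation gives
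\[
\Delta_l(f*g)=\hat f_l\Delta_lg+\hat g_l\Delta_lf+\gamma_l\Delta_lf\,\Delta_lg .
\]
Hence $\gamma_l\Delta_l(f*g)=\hat f_{l-1}\hat g_{l-1}-\hat f_l\hat g_l$, and therefore
\[
\widehat{f*g}=\hat f\hat g,\qquad (f*g)_0=\hat f_0g_0+f_0\hat g_0 .
\]
In these coordinates associativity is clear. The second claim follows since $\psi^j_0=0$ and $\hat\psi^j_l=\chi_\gamma(q_l)^{j+1}$.
\end{proof}

\begin{lemma}[Recursion]\label{lem:rec}
For $s\in I$, $0\le j<k$ and $0\le l\le J\le r+1$,
\[
\big|y^{j+1}_l-\rho\,(\bq*_Jy^j)_l\big|\le Ck^5\Big(\sum_{i<J}p_i\xi_i+\gamma_J(\xi_l+\xi_J+|\ve|)+N^{-1/2}\Big)+\mathcal T .
\]
Here $\mathcal T=0$ if $J=r+1$, and $\mathcal T\le C_k(L_J+N^{-1/2})$ if $b\le N$.
\end{lemma}
\begin{proof}
Let $x'$ branch from $x$ at level $l$, and let $S'_i$ be the copy of $S_i$ associated with $x'$. By the recursion defining $U_{j+1}$,
\[
y^{j+1}_l+y^{j-1}_l=\sum_{a,a'}\bE\big[V_{aa'}\,x_a(U_jx')_{a'}\big].
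\]
We integrate by parts in $V$. By \eqref{eq:DU}, the derivative of $U_j$ contributes
\[
\sum_{i+i'=j-1}\bE\big[x^\T\big(\tfrac1N\Tr U_i+\tfrac1NU_i\big)U_{i'}x'\big]=y_l^{j-1}+O(k^5N^{-1/2}),
\]
where we used \eqref{eq:Ubd}. The derivative of $X_{r+1}$ in the direction $E^{aa'}$ is $N\cK(xx^\T)_{aa'}$, where
\[
\cK(S)=\rho S+\ve_s\sum_{i+i'=k-1}U_iSU_{i'} .
\]
The joint density of the two copies contains the factors of levels $i\le l$ once, and the others once for each copy. Therefore
\begin{equation}\label{eq:ibp}
y^{j+1}_l=\bE[x^\T\cK(T)U_jx']+O(k^5N^{-1/2}),\qquad T=\sum_{i\le l}\gamma_i\Delta_iS+\sum_{i>l}\gamma_i(\Delta_iS+\Delta_iS').
\end{equation}
Split $T=T^-+T^+$, where $T^-$ contains the terms with $i\le J$.

\emph{Levels up to $J$.} In $T^-$ the matrix $S_i$ has coefficient $-p_i$ for $i<J$ and coefficient $\gamma_J$ for $i=J$. The matrices $S'_i$, $l\le i\le J$, have coefficients of total absolute value at most $2\gamma_J$. In particular $\|T^-\|_F\le4\gamma_J$. So the part of $\cK(T^-)$ containing $\ve_s$ contributes $O(k^4\gamma_J|\ve|)$.

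For the part $\rho T^-$, let $x''$ branch from $x$ at level $i$, independently of $x'$ given the process of $x$. Then $x''$ and $x'$ branch at level $i\wedge l$, and
\[
\bE[x^\T S_iU_jx']=\bE\big[(x\cdot x'')\,x''^{\T}U_jx'\big]=q_i\,y^j_{i\wedge l}+O(k\xi_i).
\]
Similarly, for $i\ge l$, letting $x''$ branch from $x'$ at level $i$ gives
\[
\bE[x^\T S'_iU_jx']=q_l\,y^j_i+O(k\xi_l).
\]
The main terms add up to $(\bq*_Jy^j)_l$. The errors are at most $Ck(\sum_{i<J}p_i\xi_i+\gamma_J(\xi_l+\xi_J))$.

\emph{Levels above $J$.} Let $\mathcal T=|\bE[x^\T\cK(T^+)U_jx']|$, which vanishes if $J=r+1$. Consider the event $G=\{\|V\|\le3\}\in\cF_0$. Since $\|T^+\|_F\le8b\le8N$, the complement of $G$ contributes at most $C_kN^{-1/2}$, by \eqref{eq:rig}. By conditional independence and the martingale property, $G$ contributes
\[
\sum_{i>J}\gamma_i\,\bE\Big[\mathbf 1_G\Big((\Delta_im)^\T\cK(\Delta_iS)U_jm_l+m_l^\T\cK(\Delta_iS)U_j\Delta_im\Big)\Big].
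\]
Its absolute value is at most $C_k\sum_{i>J}\gamma_i\bE[|\Delta_im|\,\|\Delta_iS\|_F]$. This is at most $C_kL_J$, by the Cauchy--Schwarz inequality and \eqref{eq:L}.
\end{proof}

\subsection{Positive temperature}\label{sub:pos}
Here no truncation is needed, and the recursion can be solved directly.

\begin{proof}[Proof of Proposition~\ref{prop:upper}(a)]
Let $\|g\|_*=|g_{r+1}|+\sum_{l=0}^rp_l|g_l|$. Since $\sum_lp_l=\beta$, the bound \eqref{eq:prodbd} gives $\|f*g\|_*\le C\max_i|f_i|\,\|g\|_*$. Also $\sum_lp_l\xi_l\le\sqrt{\beta\cD}$ and $\xi_{r+1}=0$. For $s\in I$, Lemma~\ref{lem:alg} and Lemma~\ref{lem:rec} with $J=r+1$ show that
\[
\|d^0\|_*\le C\sqrt\cD,\qquad \|d^{j+1}-\rho\,\bq*d^j\|_*\le Ck^5\big(\sqrt\cD+|\ve|+N^{-1/2}\big).
\]
By Lemma~\ref{lem:alg}, multiplying $n\ge1$ times by $\bq$ is the same as multiplying by $\psi^{n-1}$. Moreover $\max_l|\psi^{n-1}_l|\le nA^{n-1}$. Iterating, we obtain
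\[
|d^k_{r+1}|\le Ck^7A^k\big(\sqrt\cD+|\ve|+N^{-1/2}\big).
\]
Maximizing over $\cD\ge0$ shows that the supremum in Lemma~\ref{lem:guerra} is at most $Ck^{15}A^{2k}(\ve^2+N^{-1})$, uniformly in $r$. As $r\to\infty$ we have $\gamma\to\gamma_*$ in $L^1$. Hence $\cP_\beta(\gamma)\to P$ and $\psi^k_{r+1}\to c_k$, which proves the claim.
\end{proof}

\subsection{Zero temperature}\label{sub:zero}
Now $\beta=\infty$, $b=N$ and $k$ is fixed. The weights $p_l$ have total mass $N$, so we must truncate and control $L_J$. The next lemma does so using the overlap at a single level.

\begin{lemma}\label{lem:top}
If $s\in I$, $q_J<1$ and $\xi_J\le1-q_J$, then $L_J\le2\chi(q_J)+C_k(1-q_J)^{1/4}$.
\end{lemma}
\begin{proof}
Let $Z=\sum_{J<i\le r}\sqrt{v_i}\,z_i$, $v=(1-s)(1-q_J)$ and $\bar\sigma=\bE[\sigma\mid\cF_J]$. For $J<i\le r$, integration by parts and \eqref{eq:zscore} give
\[
\tfrac1N\bE[z_i\cdot(\sigma-\bar\sigma)]=\sqrt{v_i}\,\big(\gamma_i\bE|m_i-m_J|^2+L_i\big)\ge\sqrt{v_i}\,L_J .
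\]
The inequality holds because $\gamma_l\le\gamma_i$ for $l\le i$. Multiplying by $\sqrt{v_i}$ and summing,
\begin{equation}\label{eq:vL}
vL_J\le\frac1N\sum_{a=1}^N\bE\big[|Z_a|\,|\sigma_a-\bar\sigma_a|\big].
\end{equation}

The function $X_i$ is $\sqrt{v_i}$-Lipschitz in each coordinate of $z_i$. Shifting that coordinate shows that
\[
\bE[\e^{tz_{i,a}}\mid\cF_{i-1}]\le\exp\big(t^2/2+|t|\gamma_i\sqrt{v_i}\big).
\]
Hence $\bE\,\e^{tZ_a}\le\exp(t^2v/2+|t|g)$ with $g=(1-s)\chi_\gamma(q_J)$, and so $\bE(|Z_a|-g)_+^4\le Cv^2$.

Because $\sigma_a=\pm1$, we have $\bE[|\sigma_a-\bar\sigma_a|\mid\cF_J]=1-\bar\sigma_a^2$. Therefore
\[
n:=\frac1N\sum_a\bE|\sigma_a-\bar\sigma_a|=\bE(1-R_J)\le2(1-q_J).
\]
By H\"older's inequality the right-hand side of \eqref{eq:vL} is at most $gn+C\sqrt v\,n^{3/4}$. Divide by $v$ and use \eqref{eq:I}.
\end{proof}

\begin{lemma}\label{lem:soft}
Consider any sequence of interpolating systems with $s\in I$, along which $N\to\infty$, $r\to\infty$, $\ve\to0$ and $\cD\to0$. Then $d^k_{r+1}\to0$.
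\end{lemma}
\begin{proof}
For $u\in[0,b)$ define the level $l(u)$ by $\gamma_{l(u)}\le u<\gamma_{l(u)+1}$. Write $\xi(u)=\xi_{l(u)}$ and $d^j(u)=d^j_{l(u)}$. Then $\cD=\int_0^b\xi(u)^2du$, and $\sum_{i<l(u)}p_if_i\le\int_0^uf_{l(t)}\,dt$ for every sequence $f\ge0$.

Let $Q(u)=\inf\{q:\gamma_*(q)>u\}$. By Lemma~\ref{lem:unb} we have $Q(u)<1$. Also $Q(u)\to1$ as $u\to\infty$, and $Q(u)\le q_{l(u)}\le Q(u)+1/r$. For $K\ge1$ put
\[
\omega(K)=\chi(Q(K-1))+(1-Q(K-1))^{1/4},
\]
which tends to zero as $K\to\infty$.

Fix $K$. There is a $u\in[K-1,K]$ with $\xi(u)^2\le\cD$. Since $Q(K)<1$, Lemma~\ref{lem:top} eventually applies at level $l(u)$. As $L_J$ is nonincreasing in $J$, eventually
\begin{equation}\label{eq:tail}
L_J+\chi(q_J)+(1-q_J)^{1/4}\le C_k\,\omega(K)\qquad\text{for all }J\ge l(K).
\end{equation}

We claim that for $0\le j\le k$
\begin{equation}\label{eq:claim}
\int_0^{K_0}|d^j(u)|\,du\to0\qquad\text{for every }K_0<\infty .
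\end{equation}
For $j=0$ this follows from $|d^0|\le\xi$. Suppose that it holds for some $j<k$, and let $\zeta=\xi+|d^j|$. Take $u\le K_0\le K\le u'\le K+1$, and let $l=l(u)$ and $J=l(u')$. By Lemma~\ref{lem:alg},
\[
\psi^{j+1}_l-(\bq*_J\psi^j)_l=\psi^j_l\,\chi_\gamma(q_J)+q_l\,\chi_\gamma(q_J)^{j+1},
\]
which lies between $0$ and $C_k\chi(q_J)$. Combining this with Lemma~\ref{lem:rec}, \eqref{eq:prodbd} and \eqref{eq:tail}, we get
\[
|d^{j+1}(u)|\le C_k\Big(\int_0^{K+1}\zeta+(K+1)\big(\zeta(u)+\zeta(u')+|\ve|\big)+N^{-1/2}+\omega(K)\Big).
\]
Integrate over $u\in[0,K_0]$ and $u'\in[K,K+1]$. By the induction hypothesis,
\[
\limsup\int_0^{K_0}|d^{j+1}|\le C_kK_0\,\omega(K).
\]
Letting $K\to\infty$ proves \eqref{eq:claim}.

Finally, for $J=l(u')$ we have
\[
y^k_{r+1}-y^k_J=\bE[(x-m_J)^\T U_k(x-m_J)],\qquad \bE|x-m_J|^2\le1-q_J+\xi(u').
\]
Also $|\psi^k_{r+1}-\psi^k_J|\le C_k(1-q_J)$. By the Cauchy--Schwarz inequality and \eqref{eq:Ubd},
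\[
|d^k_{r+1}|\le|d^k(u')|+C_k\big(1-q_J+\xi(u')\big)^{1/2}.
\]
Averaging over $u'\in[K,K+1]$ gives $\limsup|d^k_{r+1}|\le C_k\,\omega(K)$, and $K$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}(b)]
Take $r=N$ and let $\eta>0$. By Lemma~\ref{lem:soft} there is a $\delta>0$ such that $|d^k_{r+1}|\le\eta$ whenever $s\in I$ and $\max(N^{-1},|\ve|,\cD)\le\delta$. We always have $|d^k_{r+1}|\le C_k$. So for $N\ge1/\delta$ and $|\ve|\le\delta$,
\[
|d^k_{r+1}|\le\eta+C_k\cD/\delta\qquad\text{for all }s\in I .
\]
If in addition $|\ve|\le\delta/(32kC_k)$, the supremum in Lemma~\ref{lem:guerra} is at most $2\eta|\ve|$. As $N\to\infty$ we have $\gamma\to\gamma_*$ in $L^1$, so $\psi^k_{r+1}\to c_k$. By \eqref{eq:lip},
\[
\cP_N(\gamma)\le P+\|\gamma-\gamma_*\|_{L^1}+N^{-1}\log2\to P .
\]
Since $\eta$ is arbitrary, the claim follows.
\end{proof}

\section{The limiting spectral measure}\label{sec:limit}

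It remains to convert Proposition~\ref{prop:upper} into a statement about configurations.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:inv}]
Fix $k\ge1$ and $\eta>0$. Let $f_k$ be a Lipschitz function that agrees with $U_k$ on $[-3,3]$. The map $W\mapsto f_k(W)$ is Lipschitz in the Frobenius norm. By Gaussian concentration, $F_N(W+\ve f_k(W))$ therefore deviates from its mean by more than $t$ with probability at most $2\exp(-Nt^2/C_k)$, for $|\ve|\le1$. By \eqref{eq:rig}, $f_k(W)=U_k(W)$ outside an event of probability $2\e^{-N/4}$, and $\E\|f_k(W)-U_k(W)\|\to0$.

By Proposition~\ref{prop:upper} and \eqref{eq:parisi} we can thus fix a small $\ve>0$ such that, with probability at least $1-\e^{-cN}$ and for both signs,
\begin{equation}\label{eq:tilt}
F_N(W\pm\ve U_k(W))\le F_N(W)\pm\tfrac\ve2c_k+\tfrac{\ve\eta}4 .
\end{equation}
For $\beta<\infty$ this says that
\[
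\big\langle\exp\big(\pm\tfrac12\beta N\ve(\nu_\sigma(U_k)-c_k)\big)\big\rangle\le\e^{\beta N\ve\eta/4}.
\]
So $\{|\nu_\sigma(U_k)-c_k|>\eta\}$ has Gibbs measure at most $2\e^{-\beta N\ve\eta/4}$. For $\beta=\infty$, \eqref{eq:tilt} says that for every $\sigma$
\[
\tfrac\ve2|\nu_\sigma(U_k)-c_k|\le\tfrac1N\big(\max H_N-H_N(\sigma)\big)+\tfrac{\ve\eta}4 .
\]
So $|\nu_\sigma(U_k)-c_k|\le\eta$ whenever $H_N(\sigma)\ge\max H_N-\ve\eta N/4$. In particular \eqref{eq:ck} holds.

Since $|U_k|\le k+1$ on $[-2,2]$, it follows from \eqref{eq:rig} and \eqref{eq:ck} that $\int_0^1\chi^k\le1$ for all $k$. Hence $\chi\le1$ and $\nu$ is well defined. By \eqref{eq:mom} we have $c_k=\nu(U_k)$. This proves the theorem for polynomials, and uniform approximation on $[-3,3]$ extends it to continuous $f$.

Finally, the numbers $c_k$ determine the distribution of $\chi$ under Lebesgue measure. As $\chi$ is continuous and nonincreasing, they determine $\chi$, and hence $\gamma_*$.
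\end{proof}

\section{The upper edge}\label{sec:edge}

In this section $h=0$ and $\beta>1$. We use the following results, from \cite{Lop} for $\beta<\infty$ and from \cite{Chen} for $\beta=\infty$.
\begin{itemize}
\item For $\beta<\infty$ the support of $d\gamma_*$ is an interval $[0,q_*]$ with $0<q_*<1$, and $\gamma_*=\beta$ on $[q_*,1)$. For $\beta=\infty$ the support is $[0,1)$, and we put $q_*=1$.
\item The function $\gamma_*$ is continuous on $[0,q_*)$, and $\gamma_*(0)=0$.
\item For every $T<1$, all $x$-derivatives of $\Phi$ of positive order are bounded and continuous on $[0,T]\times\R$. Moreover $\Phi_{xx}>0$, and $\Phi_{xxx}\le0$ for $x\ge0$.
\end{itemize}

\subsection{The limiting density}
The singularity of $\nu$ comes from the behavior of $\chi$ near zero.

\begin{lemma}\label{lem:chi}
We have $\kappa>0$, and $1-\chi(q)\sim\kappa^2q^2/4$ as $q\downarrow0$.
\end{lemma}
\begin{proof}
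Let $\mathsf M_q,\mathsf C_q,\mathsf D_q$ be $\Phi_x,\Phi_{xx},\Phi_{xxx}$ evaluated at $(q,Y_q)$. It\^o's formula gives
\[
d\mathsf M=\mathsf C\,dB,\qquad d\mathsf C=-\gamma_*\mathsf C^2\,dq+\mathsf D\,dB .
\]
On $[0,q_*)$ we have $\E\mathsf M_q^2=q$ by \eqref{eq:opt}. So $\E\mathsf C_q^2=1$, and in particular $\mathsf C_0=1$. It follows that on $[0,q_*)$
\begin{equation}\label{eq:ito}
\E\mathsf C_q=\chi(q)+1-\chi(0),\qquad \gamma_*(q)=\frac{\E\mathsf D_q^2}{2\,\E\mathsf C_q^3}.
\end{equation}

We first show that $\chi(0)=1$. If $\beta<\infty$, then $\Phi(q_*,x)$ equals $\beta^{-1}\log\cosh\beta x$ up to a constant. Thus $\E\mathsf C_{q_*}=\beta(1-\E\mathsf M_{q_*}^2)=\chi(q_*)$, and \eqref{eq:ito} gives the claim. If $\beta=\infty$, the martingale $\mathsf M$ is bounded by $1$ and $\E\mathsf M_q^2\to1$. So its limit $\mathsf M_1$ takes the values $\pm1$, and $\E|\mathsf M_1-\mathsf M_q|=1-q$. By \eqref{eq:ito} and H\"older's inequality,
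\[
(1-q)(1-\chi(0))\le\int_q^1\E\mathsf C_t\,dt=\E[(B_1-B_q)(\mathsf M_1-\mathsf M_q)]\le C(1-q)^{5/4}.
\]
Letting $q\to1$ gives $\chi(0)\ge1$, and $\chi(0)\le1$ by Theorem~\ref{thm:main}.

Next let $g=-\Phi_{xxx}$. On $[0,q_*)\times[0,\infty)$ it is nonnegative, vanishes at $x=0$, and satisfies
\[
\partial_qg+\tfrac12g_{xx}+\gamma_*\Phi_xg_x=-3\gamma_*\Phi_{xx}\,g\le0 .
\]
The function $g(0,\cdot)$ is not identically zero, because $\Phi_{xx}(0,0)=1$ and $\Phi_x$ is bounded. By continuity, $g$ is positive at some point with $q>0$. The strong maximum principle and Hopf's boundary lemma, applied in reversed time, give $\kappa=g_x(0,0)>0$.

As $q\to0$ we have $Y_q=B_q+O(q)$ and $\mathsf D_q=\partial_x^4\Phi(q,0)Y_q+O(Y_q^2)$. So \eqref{eq:ito} gives $\gamma_*(q)\sim\kappa^2q/2$. Integrating proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
By Lemma~\ref{lem:chi} we have $\chi(q)<1$ for $q>0$. So $\nu$ has a density $w$ with respect to $\mu_{\rm sc}$, namely
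\[
w(2-\ve)=\int_0^1\frac{1-\chi(q)^2}{\big((1-\chi(q))^2+\ve\chi(q)\big)^2}\,dq .
\]
Values of $q$ bounded away from zero contribute $O(1)$. For small $q$ substitute $q=2\ve^{1/4}t/\kappa$, so that $1-\chi(q)\sim\sqrt\ve\,t^2$. Dominated convergence gives
\[
w(2-\ve)\sim\frac4\kappa\,\ve^{-5/4}\int_0^\infty\frac{t^2\,dt}{(1+t^4)^2}=\frac{\pi}{2\sqrt2\,\kappa}\,\ve^{-5/4}.
\]
The density of $\mu_{\rm sc}$ at $2-\ve$ is asymptotic to $\sqrt\ve/\pi$. Therefore
\begin{equation}\label{eq:mass}
\nu([2-\ve,2])\sim\frac{\sqrt2}\kappa\,\ve^{1/4},\qquad \mu_{\rm sc}([2-\ve,2])\sim\frac2{3\pi}\,\ve^{3/2}.
\end{equation}
Since $\nu$ has no atoms, the last claim follows from Theorem~\ref{thm:main} and \eqref{eq:rig}. The constant is $m(\delta)=\nu([\lambda,2])$, where $\mu_{\rm sc}([\lambda,2])=\delta$.
\end{proof}

\subsection{Individual eigenvectors}
From now on $\beta<\infty$. We first give a rate of convergence for the averaged spectral measure.

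\begin{lemma}\label{lem:rate}
If $f$ is $1$-Lipschitz and $|f|\le1$, then
$\big|\frac1N\sum_ia_if(\bar\lambda_i)-\nu(f)\big|\le C\delta_N^{1/34}$.
\end{lemma}
\begin{proof}
Let $\bar\nu=\E\langle\nu_\sigma\rangle$. By convexity,
\[
\E F_N(W+\ve U_k(W))\ge\E F_N(W)+\tfrac\ve2\bar\nu(U_k).
\]
Apply Proposition~\ref{prop:upper}(a) with $A=1$ and $\ve=\pm\sqrt{\delta_N}$. This gives, for large $N$,
\[
|\bar\nu(U_k)-\nu(U_k)|\le Ck^{15}\sqrt{\delta_N}\qquad(1\le k\le N^{1/4}).
\]
Let $n=\lceil\delta_N^{-1/34}\rceil$. By Jackson's theorem there is a polynomial $f_n$ of degree at most $n$ with $|f-f_n|\le C/n$ on $[-2,2]$. Its coefficients in the orthonormal basis $(U_k)$ are bounded by $C$. Hence $|\bar\nu(f_n)-\nu(f_n)|\le Cn^{16}\sqrt{\delta_N}$. Moreover $|f_n'|\le Cn^4$ within distance $N^{-1/2}$ of $[-2,2]$. By \eqref{eq:rig} and \eqref{eq:Ubd},
\[
\Big|\bar\nu(f_n)-\frac1N\sum_ia_if_n(\bar\lambda_i)\Big|\le Cn^4N^{-1/2}.
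\]
The total error is at most $C(n^{-1}+n^{16}\sqrt{\delta_N})\le C\delta_N^{1/34}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}(a)]
Given the eigenvalues, the eigenvectors of $W$ may be taken to form a Haar orthogonal matrix $O$. The function $G(\lambda)=\E_OF_N(O\,\mathrm{diag}(\lambda)\,O^\T)$ is smooth, convex and symmetric. Hence $(\lambda_i-\lambda_j)(\partial_iG-\partial_jG)\ge0$. Since $\partial_iG=\frac1{2N}\E_O\langle(u_i\cdot\sigma)^2\rangle$, the sequence $a_i$ is nonincreasing.

Suppose that $\frac12\delta_N^{1/30}\le i/N\to0$, and let $\ve_i=2-\bar\lambda_i$. By \eqref{eq:mass} we have $\ve_i\sim(3\pi i/2N)^{2/3}$, and so $\delta_N^{1/34}=o(\ve_i^{5/4})$. Fix a small $\eta>0$. Approximate the indicator of $[\bar\lambda_i,\infty)$ from above and from below by functions with Lipschitz constant $(\eta\ve_i)^{-1}$. Lemma~\ref{lem:rate} gives
\[
\nu([2-(1-\eta)\ve_i,2])-o(\ve_i^{1/4})\le\frac1N\sum_{j\le i}a_j\le\nu([2-(1+\eta)\ve_i,2])+o(\ve_i^{1/4}).
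\]
By \eqref{eq:mass}, and since $\eta$ is arbitrary,
\begin{equation}\label{eq:partial}
\frac1N\sum_{j\le i}a_j\sim\frac{\sqrt2}\kappa\Big(\frac{3\pi i}{2N}\Big)^{1/6}.
\end{equation}
By monotonicity, $a_i$ lies between the average of $a_j$ over $i<j\le(1+\eta)i$ and the average over $(1-\eta)i<j\le i$. Evaluate both averages using \eqref{eq:partial}, and let $\eta\to0$.
\end{proof}

For part (b) we use two further results. The first is from \cite{OAvar}: the variance of $\log Z=\beta NF_N(W)$, divided by $N^{1/3}$, converges to a finite positive constant. The diagonal of $W$ changes this variance only by $\beta^2/2$. The second is the optimal local law \cite[Theorem 1.1]{BMP}. At $z=2+\mathrm iN^{-2/3}$ it says that the Stieltjes transforms $s_N$ of the empirical eigenvalue distribution and $s$ of $\mu_{\rm sc}$ satisfy $\E|s_N(z)-s(z)|^2\le CN^{-2/3}$.

\begin{proof}[Proof of Theorem~\ref{thm:ind}(b)]
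Let $f(\lambda)=|N^{2/3}(\lambda-2)+\mathrm i|^{-1}$ and
\[
\Sigma=\sum_jf(\lambda_j)^2=N^{1/3}\operatorname{Im}s_N(z).
\]
Since $\operatorname{Im}s(z)\le CN^{-1/3}$, we have $\E\Sigma^2\le C$. Note also that
\begin{equation}\label{eq:dd}
|f(\lambda)-f(\lambda')|\le N^{2/3}f(\lambda)f(\lambda')\,|\lambda-\lambda'| .
\end{equation}

Write $W=\sqrt{2/N}\,G$, where $G$ is a standard Gaussian vector in the space of symmetric matrices with the Frobenius inner product. Regard $f(W)$ as a vector field on this space. Its squared norm is $\Sigma$. Its derivative in $G$ is self-adjoint, and its eigenvalues are $\sqrt{2/N}$ times the divided differences of $f$ at the pairs $(\lambda_i,\lambda_j)$, $i\le j$. By \eqref{eq:dd}, the squared Hilbert--Schmidt norm of the derivative is at most $2N^{1/3}\Sigma^2$. The Gaussian divergence $\Xi$ of this field is centered, and it satisfies
\[
\E\,\Xi^2\le\E\Sigma+2N^{1/3}\E\Sigma^2\le CN^{1/3}.
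\]
The gradient of $\log Z$ in $G$ is $\beta(2N)^{-1/2}\langle\sigma\sigma^\T\rangle$. Integration by parts gives
\[
\frac{\beta}{\sqrt{2N}}\,\E\langle\sigma^\T f(W)\sigma\rangle=\E[\Xi\log Z]\le CN^{1/6}\sqrt{\Var\log Z}\le CN^{1/3}.
\]
As $f>0$, it follows that $\E\big[f(\lambda_i)\langle(u_i\cdot\sigma)^2\rangle\big]\le CN^{5/6}$. For fixed $i$ the variables $N^{2/3}(\lambda_i-2)$ are tight, and hence so are $1/f(\lambda_i)$. The claim follows from Markov's inequality.
\end{proof}

\end{document}
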